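\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[left=3cm,right=3cm,top=2cm,bottom=3cm]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\Pk}{\mathbb{P}^k}
\newcommand{\Ck}{\mathbb{C}^k}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\hx}{\widehat{x}}
\newcommand{\hy}{\widehat{y}}
\newcommand{\hz}{\widehat{z}}
\newcommand{\hmu}{\widehat{\mu}}
\newcommand{\tu}{\widetilde{u}}
\newcommand{\wq}{{\textstyle\bigwedge^{q}}}

\title{\textbf{Minimal Lyapunov exponents and absolute continuity on
$\mathbb{P}^k(\mathbb{C})$: a short proof}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $f$ be an endomorphism of $\Pk$ of degree $d\geq2$, with Green current $T$
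and equilibrium measure $\mu=T^k$, and let $\lambda_1\geq\cdots\geq\lambda_k$
be the Lyapunov exponents of $\mu$. In answer to a question of Dujardin,
Tapiero proved that $\mu\ll T^r\wedge\omega^{k-r}$ whenever
$\lambda_r>\lambda_{r+1}=\cdots=\lambda_k=\frac12\log d$. We give a short proof
which uses no normal forms, measurable partitions or entropy. It combines a
local inequality for mixed Monge--Amp\`ere masses with a Vitali covering
argument. The gap $\lambda_r>\lambda_{r+1}$ is not needed, so for every $r$ the
$k-r$ smallest exponents equal $\frac12\log d$ if and only if
$\mu\ll T^r\wedge\omega^{k-r}$.
\end{abstract}

\section{Introduction}

\subsection{Overview}

\subsubsection{Rational maps}

For a rational map of degree $d\geq2$, the Lyapunov exponent of the measure of
maximal entropy is at least $\frac12\log d$. Ledrappier \cite{Led} showed that
equality forces this measure to be absolutely continuous, and Zdunik \cite{Zdu}
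that the map is then a Latt\`es map. We are concerned with the higher
dimensional forms of Ledrappier's implication.

\subsubsection{Endomorphisms of \texorpdfstring{$\Pk$}{Pk}}

Let $f$ be a holomorphic endomorphism of $\Pk$ of algebraic degree $d\geq2$.
Distances, balls and norms on $\Pk$ refer to the normalized Fubini--Study form
$\omega$. The Green current $T=\lim_n d^{-n}(f^n)^*\omega$ has a continuous
potential in each affine chart, and $f^*T=d\cdot T$. The equilibrium measure
$\mu=T^k$ is an ergodic invariant probability measure. It gives no mass to
proper analytic subsets and integrates $\log\|(d_xf)^{\pm1}\|$; see
\cite{Sib,DS} for these facts. By a theorem of Briend--Duval \cite{BrDu}, its
Lyapunov exponents satisfy
\begin{equation}\label{eq:BD}
\lambda_1\geq\cdots\geq\lambda_k\geq\tfrac12\log d .
\end{equation}

When all the exponents are minimal, $\mu\ll\omega^k$. Dupont proved this in
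\cite{Dup06} by Ledrappier's method of measurable partitions, and again in
\cite{Dup10} by means of a central limit theorem. In that case $f$ is a
Latt\`es map, by Berteloot--Dupont \cite{BeDu} and Berteloot--Loeb \cite{BL}.

When only $k-r$ exponents are minimal, the volume form has to be replaced by
the trace measure $T^r\wedge\omega^{k-r}$ of $T^r$. Dujardin \cite{Duj} found
that
\begin{equation}\label{eq:Dujardin}
\mu\ll T^r\wedge\omega^{k-r}\ \Longrightarrow\
\lambda_{r+1}=\cdots=\lambda_k=\tfrac12\log d
\end{equation}
(for $k=2$; see \cite[Theorem 3.3]{Tap} for all $k$), and he raised the
question of the converse \cite[Question 3.7]{Duj}. Dupont--Taflin \cite{DTaf}
gave a partial answer for maps preserving a fibration. The question was settled
by Tapiero \cite[Theorem 1.3]{Tap}: for $1\leq r\leq k-1$,
\begin{equation}\label{eq:Tapiero}
\lambda_r>\lambda_{r+1}=\cdots=\lambda_k=\tfrac12\log d\ \Longrightarrow\
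\mu\ll T^r\wedge\omega^{k-r},
\end{equation}
and \eqref{eq:Dujardin} is an equivalence when $r=1$. His proof glues the
normal forms of Berteloot--Dupont--Molino \cite{BDM} along unstable manifolds,
uses them to build measures on the atoms of a measurable partition, and
identifies these with the conditional measures of the lift of $\mu$ through an
entropy formula.

\subsection{New results}

We fix $0\leq r\leq k-1$ and write
$$q:=k-r,\qquad \sigma:=T^r\wedge\omega^{q}.$$
For a linear map $M$ between Hermitian spaces, $\|\wq M\|$ is the operator norm
of its $q$-th exterior power, that is, the product of its $q$ largest singular
values. Let $\BB$ be the unit ball of $\Ck$ and let $\beta:=dd^c|z|^2$. Our
substitute for normal forms is the following inequality, which involves no
dynamics.

\begin{thm}\label{thm:local}
Let $u$ be plurisubharmonic on $\BB$ and continuous on $\overline{\BB}$. For
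$(dd^cu)^k$-almost every $a\in\BB$, there are an open neighborhood $N$ of $a$
and a constant $c>0$ such that every holomorphic map $g:\BB\to\Ck$ satisfies
$$\int_{\BB}(dd^cu)^r\wedge g^*\beta^{q}\ \geq\ c\,\sup_{x\in N}\|\wq d_xg\|^2 .$$
\end{thm}

Since $c$ does not depend on $g$, we can apply this to inverse branches of
$f^n$ with no information on their distortion. This leads to the main result.

\begin{thm}\label{thm:main}
For every endomorphism $f$ of $\Pk$ of degree $d\geq2$ and every
$0\leq r\leq k-1$,
$$\lambda_{r+1}=\cdots=\lambda_k=\tfrac12\log d\ \Longleftrightarrow\
\mu\ll T^r\wedge\omega^{k-r}.$$
\end{thm}

This contains both assertions of \cite[Theorem 1.3]{Tap}, and removes the
hypothesis $\lambda_r>\lambda_{r+1}$ from \eqref{eq:Tapiero}. For $r=0$ one
recovers the implications of Ledrappier and Dupont.

Besides the properties of $T$ and $\mu$ listed above, inequality \eqref{eq:BD},
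and textbook ergodic and pluripotential theory, the proof uses two classical
results: the solution of the Dirichlet problem in a ball
(Theorem~\ref{thm:Dirichlet}) and the existence of contracting inverse branches
(Theorem~\ref{thm:branches}). Both are also prerequisites of \cite{Tap}. We use
no result of that article, nor the characterization of Latt\`es maps. Its
intermediate results on normal forms and conditional measures
\cite[Theorems 1.1 and 1.2]{Tap} are bypassed, and we do not reprove them.

\subsection{Outlines of the proofs}

\subsubsection{Proof of Theorem \ref{thm:local}}

Almost every point $a$ satisfies $u(a)<\tu(a)$, where $\tu$ solves the
Dirichlet problem with boundary values $u$. This leaves room to modify $u$ on a
compact subset of $\BB$ so that it becomes strictly plurisubharmonic near $a$.
By Stokes' formula the integral is unchanged. It therefore controls the $L^2$
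norm of $\wq dg$ near $a$, and the submean inequality concludes.

The idea of comparing $u$ with $\tu$ is due to Briend--Duval \cite{BrDu}; see
also \cite[\S A.10]{Sib}. The closest earlier statement is
\cite[Theorem 2.2]{Tap}, where this comparison shows that the integral is
nonzero when $g$ is a projection onto $q$ coordinates. The modification of $u$
is borrowed from Bedford--Taylor's proof of the comparison principle
\cite{BT82}.

\subsubsection{Proof of Theorem \ref{thm:main}}

Let $V\ni x$ be the image of a ball centered at $f^n(x)$ under an inverse
branch of $f^n$. The invariance of $T$ and Theorem~\ref{thm:local} give
$$\mu(V)\leq d^{-kn}\quad\text{and}\quad\sigma(V)\geq c\,d^{-kn}J_n(x),
\quad\text{where } J_n(x):=d^{qn}\|\wq(d_xf^n)^{-1}\|^2 .$$
The $q$ smallest exponents are minimal exactly when the submultiplicative
cocycle $J_n$ has zero growth rate, and then $J_n(x)\geq1/2$ for infinitely
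many $n$. Typical points thus have arbitrarily small neighborhoods $V$ with
$\sigma(V)\geq\frac c2\,\mu(V)$. A covering argument turns this into
$\mu\ll\sigma$.

Comparing the masses of inverse branches is a classical way to estimate
exponents, see \cite{BrDu,BeDu,DS}. Lemma~\ref{lem:rec} is a one-sided variant
of the recurrence results of Kesten \cite{Kes} and Atkinson \cite{Atk}; see
\cite{BP} for products of matrices. Lemma~\ref{lem:cover} is Vitali's argument,
in the form known for Bowen balls \cite{MW}. For \eqref{eq:Dujardin} we follow
Dupont--Tapiero \cite{DTap} and \cite[Theorem 3.3]{Tap}, with linear algebra in
place of normal forms.

\section{Pluripotential aspects}

This section contains the proof of Theorem~\ref{thm:local}, in three steps, and
its translation to $\Pk$. Recall from \cite{BT76,BT82} that for continuous
plurisubharmonic (psh) functions $u_i$, the product
$dd^cu_1\wedge\cdots\wedge dd^cu_p$ is a positive closed current. It is local,
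symmetric and additive in each $u_i$, it commutes with biholomorphisms, and it
is weakly continuous under uniform convergence of the $u_i$.

\begin{thm}[Bedford--Taylor \cite{BT76}, see also {\cite[\S4.4]{Kli}}]
\label{thm:Dirichlet}
Let $u$ be psh on $\BB$ and continuous on $\overline{\BB}$. There is a function
$\tu\geq u$, psh on $\BB$ and continuous on $\overline{\BB}$, such that $\tu=u$
on $\partial\BB$ and $(dd^c\tu)^k=0$ on $\BB$.
\end{thm}

\subsection{Step 1: The contact set is negligible}

We first check the known fact that $u<\tu$ holds $(dd^cu)^k$-almost everywhere.
Let $K$ be a compact subset of $\BB\cap\{u=\tu\}$, and let $\varphi\geq0$ be a
test function on $\BB$ equal to $1$ on $K$. For $t>0$, the psh function
$u_t:=\max(u+t,\tu)$ equals $u+t$ near $K$, and $\tu\leq u_t\leq\tu+t$ on
$\BB$. Hence
$$(dd^cu)^k(K)\ \leq\ \int\varphi\,(dd^cu_t)^k\
\xrightarrow[t\to0]{}\ \int\varphi\,(dd^c\tu)^k=0 .$$
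It is therefore enough to prove Theorem~\ref{thm:local} at a point $a\in\BB$
with $u(a)<\tu(a)$.

\subsection{Step 2: Making the potential strictly psh}

Choose $\varepsilon>0$ and a ball $D\Subset\BB$ centered at $a$ such that
$\tu-u>2\varepsilon$ on $D$. Define the continuous psh function
$$v:=\max\big(u,\ \tu+\varepsilon(|z|^2-2)\big).$$
Near $\partial\BB$ we have $\tu-u<\varepsilon$, so $v-u$ has compact support in
$\BB$. On $D$ the second term is the larger one. Thus
$dd^cv=dd^c\tu+\varepsilon\beta$ on $D$, and expanding the $r$-th power gives
$(dd^cv)^r\geq\varepsilon^r\beta^r$ on $D$.

Let $g:\BB\to\Ck$ be holomorphic. The form $S:=g^*\beta^q$ is smooth, closed
and strongly positive, and
$$(dd^cv)^r\wedge S-(dd^cu)^r\wedge S
=dd^c\Big[(v-u)\sum_{j=0}^{r-1}(dd^cv)^j\wedge(dd^cu)^{r-1-j}\wedge S\Big].$$
Let $0\leq\varphi\leq1$ be a test function on $\BB$ equal to $1$ near the
support of $v-u$, which contains $D$. Since $dd^c\varphi$ vanishes near this
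support, the right-hand side vanishes on $\varphi$. Therefore
\begin{equation}\label{eq:comparison}
\int_{\BB}(dd^cu)^r\wedge S\ \geq\ \int\varphi\,(dd^cu)^r\wedge S
\ =\ \int\varphi\,(dd^cv)^r\wedge S\ \geq\ \varepsilon^r\int_D\beta^r\wedge S .
\end{equation}

\subsection{Step 3: The submean inequality}

Let $h(z)$ be the sum of the squared moduli of the $q\times q$ minors of
$d_zg$. These minors are holomorphic in $z$, so $h$ is psh. If
$s_1,\dots,s_k$ are the singular values of $d_zg$, then
$h(z)=\sum_{|I|=q}\prod_{i\in I}s_i^2$. Diagonalizing $g^*\beta$ at $z$, we get
$$h(z)\geq\|\wq d_zg\|^2\qquad\text{and}\qquad
\beta^r\wedge S=\tbinom{k}{q}^{-1}h\,\beta^k .$$
Let $N$ be the ball centered at $a$ with half the radius of $D$. For $x\in N$,
the translate of $N$ centered at $x$ lies in $D$, so
$\int_Dh\,\beta^k\geq h(x)\int_N\beta^k$. Together with \eqref{eq:comparison},
this proves Theorem~\ref{thm:local} with
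$c=\varepsilon^r\binom{k}{q}^{-1}\int_N\beta^k$. \qed

\subsection{The inequality on \texorpdfstring{$\Pk$}{Pk}}

Fix $\delta>0$ so small that every subset of $\Pk$ of diameter at most $\delta$
can be moved, by a unitary automorphism, into the unit ball of the standard
affine chart.

\begin{cor}\label{cor:proj}
For every $\rho>0$ there is a Borel function $c_\rho:\Pk\to[0,+\infty)$,
positive $\mu$-almost everywhere, such that
$$\int_{B(x,\rho)}T^r\wedge g^*\omega^q\ \geq\ c_\rho(x)\,\|\wq d_xg\|^2$$
for every $x\in\Pk$ and every holomorphic map $g:B(x,\rho)\to\Pk$ whose image
has diameter at most $\delta$.
\end{cor}

\begin{proof}
By the choice of $\delta$, we may assume that $g$ takes its values in the unit
ball of the standard chart, where $\omega$ and $\beta$ are comparable. Cover
$\Pk$ by finitely many Euclidean balls of affine charts, each of diameter less
than $\rho$ in $\Pk$. If such a ball contains $x$, then it lies in $B(x,\rho)$.
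Rescale each of them to $\BB$ and apply Theorem~\ref{thm:local} to a potential
of $T$. We obtain countably many open sets $N_j$, whose union has full
$\mu$-measure, and constants $c_j>0$ such that the required inequality holds
with the constant $c_j$ for all $x\in N_j$. Put $c_\rho(x):=c_j$ for the first
$j$ with $x\in N_j$, and $c_\rho(x):=0$ if there is none.
\end{proof}

\section{Ergodic aspects}

We work in the natural extension of $(f,\mu)$. Its points are the orbits
$\hx=(x_n)_{n\in\mathbb{Z}}$, with $x_{n+1}=f(x_n)$. It carries a probability
measure $\hmu$ which is invariant and ergodic under the shift $\widehat f$, and
whose image under $\hx\mapsto x_0$ is $\mu$. We write
$\hx_n:=\widehat f^{\,n}(\hx)$.

\subsection{Oseledec's theorem and recurrence}

The function $J_n(x)=d^{qn}\|\wq(d_xf^n)^{-1}\|^2$ is defined outside the
critical set of $f^n$, hence $\mu$-almost everywhere. The chain rule gives
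\begin{equation}\label{eq:submult}
J_{n+m}(x)\leq J_n(x)\,J_m(f^n(x)).
\end{equation}
By Oseledec's theorem, the $q$ smallest singular values of $d_xf^n$ grow at the
exponential rates $\lambda_{r+1},\dots,\lambda_k$. So, for $\mu$-almost every
$x$,
\begin{equation}\label{eq:chi}
\lim_{n\to\infty}\frac1n\log J_n(x)=\chi:=q\log d-2(\lambda_{r+1}+\cdots+\lambda_k).
\end{equation}
By \eqref{eq:BD} we have $\chi\leq0$, with equality if and only if
$\lambda_{r+1}=\cdots=\lambda_k=\frac12\log d$.

\begin{lemma}\label{lem:rec}
Assume that $\chi=0$, and let $A$ be a measurable set of orbits. For
$\hmu$-almost every $\hx\in A$, there are infinitely many $n\geq1$ such that
$\hx_n\in A$ and $J_n(x_0)\geq1/2$.
\end{lemma}

\begin{proof}
Otherwise there is $m\geq1$ such that the set
$$E:=\{\hx\in A\ :\ J_n(x_0)<1/2\text{ for all }n\geq m\text{ with }\hx_n\in A\}$$
has positive measure. Take a typical $\hx\in E$, and let $0=t_0<t_1<\cdots$ be
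the times $t\geq0$ with $\hx_t\in E$. Birkhoff's theorem gives
$t_j/j\to1/\hmu(E)$. We have $t_{(j+1)m}-t_{jm}\geq m$ for all $j$, so
\eqref{eq:submult} and the definition of $E$ yield
$J_{t_{jm}}(x_0)\leq2^{-j}$. By \eqref{eq:chi},
$\chi\leq-\hmu(E)(\log2)/m<0$, a contradiction.
\end{proof}

\subsection{Inverse branches}

An inverse branch of $f^n$ on an open set $B$ is a holomorphic map $g:B\to\Pk$
with $f^n\circ g=\mathrm{Id}$. It is a biholomorphism onto an open set, and
$g^*T=d^{-n}T$ because $(f^n)^*T=d^nT$. Writing $g^*\nu$ for the measure
$E\mapsto\nu(g(E))$, we thus have on $B$
\begin{equation}\label{eq:pullback}
g^*\mu=d^{-kn}\mu\qquad\text{and}\qquad
g^*\sigma=d^{-rn}\,T^r\wedge g^*\omega^q .
\end{equation}
The next statement is a standard consequence of the positivity of the
exponents, valid for every endomorphism of degree $d\geq2$.

\begin{thm}[Briend--Duval \cite{BrDu}, see also \cite{BeDu}]\label{thm:branches}
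There are $\gamma>0$ and measurable functions $\eta>0$ and $1\leq C<+\infty$
with the following property. For $\hmu$-almost every $\hx$ and every $n\geq0$,
the map $f^n$ has an inverse branch $f^{-n}_{\hx}$ on $B(x_0,\eta(\hx))$ which
sends $x_0$ to $x_{-n}$ and satisfies
$\mathrm{Lip}(f^{-n}_{\hx})\leq C(\hx)\,e^{-n\gamma}$.
\end{thm}

From now on we only consider orbits for which this conclusion holds. An inverse
branch on a ball is determined by its value at the center, so
$f^n\circ f^{-m}_{\hx}=f^{-(m-n)}_{\hx}$ for $m\geq n\geq0$.

\subsection{A covering lemma}\label{sec:cover}

Fix $L\geq1$ and $\rho>0$. A \emph{cell of order $n$} is a set
$$V=f^{-n}_{\hy}\big(B(y_0,\rho)\big),\qquad\text{where }C(\hy)\leq L
\text{ and }\eta(\hy)\geq3L\rho .$$
We regard $n$ and $\hy$ as part of the data of the cell. Cells are open and
connected.

\begin{lemma}\label{lem:cover}
Every finite family $\mathcal{V}$ of cells contains pairwise disjoint cells
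$V_1,\dots,V_s$ whose orders $n_1,\dots,n_s$ satisfy
$\mu\big(\bigcup_{V\in\mathcal V}V\big)\leq\sum_{i=1}^sd^{-kn_i}$.
\end{lemma}

\begin{proof}
For a cell $V$ as above, put $V^*:=f^{-n}_{\hy}(B(y_0,3L\rho))$. By
\eqref{eq:pullback}, $\mu(V^*)\leq d^{-kn}$.

We claim that every cell $V'=f^{-m}_{\hz}(B(z_0,\rho))$ of order $m\geq n$
which meets $V$ is contained in $V^*$. The set
$f^n(V')=f^{-(m-n)}_{\hz}(B(z_0,\rho))$ has diameter at most $2L\rho$ and meets
$B(y_0,\rho)$, so it lies in $B(y_0,3L\rho)$. The holomorphic map
$f^{-n}_{\hy}\circ f^n:V'\to V^*$ is thus well defined. It is the identity on
the nonempty open set $V\cap V'$, hence on the connected set $V'$. This proves
the claim.

Now go through $\mathcal V$ by nondecreasing order, and keep a cell when it is
disjoint from those already kept. By the claim, the cells $V_1,\dots,V_s$ that
are kept satisfy $\bigcup_{V\in\mathcal V}V\subset\bigcup_iV_i^*$.
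\end{proof}

\section{Proof of Theorem \ref{thm:main}}

In view of the remark following \eqref{eq:chi}, we have to show that $\chi=0$
if and only if $\mu\ll\sigma$.

\subsection{Minimal exponents imply absolute continuity}

Assume that $\chi=0$. Given a Borel set $Z$ with $\mu(Z)>0$, we show that
$\sigma(Z)>0$. Choose successively $L\geq1$ large, $\rho>0$ small and $c>0$
small, so that the set
$$A:=\{\hx\ :\ x_0\in Z,\ \ C(\hx)\leq L,\ \ \eta(\hx)\geq3L\rho,\ \
c_\rho(x_0)\geq c\}$$
has positive $\hmu$-measure. Here $c_\rho$ is the function of
Corollary~\ref{cor:proj}. We use the cells of Section~\ref{sec:cover} with
these values of $L$ and $\rho$.

Let $U$ be any open set containing $Z$. Call a cell $V$ of order $n$
\emph{good} if
$$V\subset U\qquad\text{and}\qquad\sigma(V)\geq\tfrac c2\,d^{-kn},$$
and let $W$ be the union of all good cells. This is an open set, and we estimate
$\mu(W)$ from both sides.

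\medskip
\noindent\emph{Lower bound.} By Lemma~\ref{lem:rec}, for almost every
$\hx\in A$ there are arbitrarily large $n$ with $\hx_n\in A$ and
$J_n(x_0)\geq1/2$. For such an $n$, put $g:=f^{-n}_{\hx_n}$. Then
$V:=g(B(x_n,\rho))$ is a cell of order $n$. It contains $x_0\in U$ and has
diameter at most $2L\rho e^{-n\gamma}$. If $n$ is large enough, then
$V\subset U$ and $\mathrm{diam}\,V\leq\delta$. Since $c_\rho(x_n)\geq c$ and
$d_{x_n}g=(d_{x_0}f^n)^{-1}$, formula \eqref{eq:pullback} and
Corollary~\ref{cor:proj} give
\begin{align*}
\sigma(V)=d^{-rn}\int_{B(x_n,\rho)}T^r\wedge g^*\omega^q
&\geq c\,d^{-rn}\|\wq(d_{x_0}f^n)^{-1}\|^2\\
&=c\,d^{-kn}J_n(x_0)\ \geq\ \tfrac c2\,d^{-kn}.
\end{align*}
So $V$ is good. Thus $x_0\in W$ for almost every $\hx\in A$, and
$\mu(W)\geq\hmu(A)$.

\medskip
\noindent\emph{Upper bound.} A compact set $K\subset W$ is covered by finitely
many good cells. Lemma~\ref{lem:cover} provides pairwise disjoint good cells
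$V_i$, of orders $n_i$, such that
$$\mu(K)\ \leq\ \sum_id^{-kn_i}\ \leq\ \frac2c\sum_i\sigma(V_i)\ \leq\
\frac2c\,\sigma(U).$$
Taking the supremum over $K$, we get $\mu(W)\leq\frac2c\,\sigma(U)$.

\medskip
The two bounds give $\sigma(U)\geq\frac c2\,\hmu(A)$, where $c$ and $A$ do not
depend on $U$. By outer regularity of $\sigma$, we conclude that
$\sigma(Z)\geq\frac c2\,\hmu(A)>0$. \qed

\subsection{Absolute continuity implies minimal exponents}

Assume that $\mu=\psi\,\sigma$ for a Borel function $\psi:\Pk\to[0,+\infty)$.
Let $g$ be an inverse branch of $f^n$ on an open set $B$. Diagonalizing
$g^*\omega$ with respect to $\omega$ at each point shows that the form
$\|\wq dg\|^2\,\omega^q-g^*\omega^q$ is strongly positive. Since
$\|\wq dg\|^2=d^{-qn}J_n\circ g$, wedging with $T^r$ and using
\eqref{eq:pullback} gives $g^*\sigma\leq d^{-kn}(J_n\circ g)\,\sigma$. Hence,
on $B$,
$$\psi\,\sigma=\mu=d^{kn}g^*\mu=d^{kn}(\psi\circ g)\,g^*\sigma\ \leq\
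\big((\psi J_n)\circ g\big)\,\sigma .$$
So $\psi\leq(\psi J_n)\circ g$ almost everywhere on $B$ for $\sigma$, and thus
for $\mu$. As $g^*\mu=d^{-kn}\mu$, this means that
\begin{equation}\label{eq:density}
\psi\circ f^n\leq\psi\,J_n
\end{equation}
holds $\mu$-almost everywhere on $g(B)$. Countably many sets $g(B)$ cover the
complement of the critical set of $f^n$, so \eqref{eq:density} holds
$\mu$-almost everywhere on $\Pk$, for every $n$.

The sets $\{2^j\leq\psi<2^{j+1}\}$, $j\in\mathbb Z$, cover $\mu$-almost all of
$\Pk$. Applying Poincar\'e's recurrence theorem to each of them, we see that
$\mu$-almost every $x$ satisfies $\psi(f^n(x))\geq\psi(x)/2>0$ for infinitely
many $n$. For these $n$, \eqref{eq:density} gives $J_n(x)\geq1/2$. Then
$\chi\geq0$ by \eqref{eq:chi}, and therefore $\chi=0$. \qed

\begin{thebibliography}{99}
\small

\bibitem{Atk} G.~Atkinson. Recurrence of co-cycles and random walks.
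\emph{J. London Math. Soc. (2)} 13 (1976), 486--488.

\bibitem{BT76} E.~Bedford and B.~A.~Taylor. The Dirichlet problem for a complex
Monge--Amp\`ere equation. \emph{Invent. Math.} 37 (1976), 1--44.

\bibitem{BT82} E.~Bedford and B.~A.~Taylor. A new capacity for plurisubharmonic
functions. \emph{Acta Math.} 149 (1982), 1--40.

\bibitem{BeDu} F.~Berteloot and C.~Dupont. Une caract\'erisation des
endomorphismes de Latt\`es par leur mesure de Green.
\emph{Comment. Math. Helv.} 80 (2005), 433--454.

\bibitem{BDM} F.~Berteloot, C.~Dupont and L.~Molino. Normalization of bundle
holomorphic contractions and applications to dynamics.
\emph{Ann. Inst. Fourier} 58 (2008), 2137--2168.

\bibitem{BL} F.~Berteloot and J.-J.~Loeb. Une caract\'erisation
g\'eom\'etrique des exemples de Latt\`es de $\Pk$.
\emph{Bull. Soc. Math. France} 129 (2001), 175--188.

\bibitem{BP} P.~Bougerol and N.~Picard. Strict stationarity of generalized
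autoregressive processes. \emph{Ann. Probab.} 20 (1992), 1714--1730.

\bibitem{BrDu} J.-Y.~Briend and J.~Duval. Exposants de Liapounoff et
distribution des points p\'eriodiques d'un endomorphisme de $\mathbb{CP}^k$.
\emph{Acta Math.} 182 (1999), 143--157.

\bibitem{DS} T.-C.~Dinh and N.~Sibony. Dynamics in several complex variables:
endomorphisms of projective spaces and polynomial-like mappings. In
\emph{Holomorphic dynamical systems}, Lecture Notes in Math. 1998, Springer,
2010, 165--294.

\bibitem{Duj} R.~Dujardin. Fatou directions along the Julia set for
endomorphisms of $\mathbb{CP}^k$. \emph{J. Math. Pures Appl.} 98 (2012),
591--615.

\bibitem{Dup06} C.~Dupont. Formule de Pesin et applications m\'eromorphes.
\emph{Bull. Braz. Math. Soc.} 37 (2006), 393--418.

\bibitem{Dup10} C.~Dupont. Bernoulli coding map and almost sure invariance
principle for endomorphisms of $\Pk$.
\emph{Probab. Theory Related Fields} 146 (2010), 337--359.

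\bibitem{DTaf} C.~Dupont and J.~Taflin. Dynamics of fibered endomorphisms of
$\Pk$. \emph{Ann. Sc. Norm. Super. Pisa Cl. Sci. (5)} 22 (2021), 53--78.

\bibitem{DTap} C.~Dupont and V.~Tapiero. On slice measures of Green currents on
$\mathbb{CP}(2)$. arXiv:2310.16425.

\bibitem{Kes} H.~Kesten. Sums of stationary sequences cannot grow slower than
linearly. \emph{Proc. Amer. Math. Soc.} 49 (1975), 205--211.

\bibitem{Kli} M.~Klimek. \emph{Pluripotential theory}. Oxford University Press,
1991.

\bibitem{Led} F.~Ledrappier. Quelques propri\'et\'es ergodiques des
applications rationnelles. \emph{C. R. Acad. Sci. Paris S\'er. I Math.} 299
(1984), 37--40.

\bibitem{MW} J.-H.~Ma and Z.-Y.~Wen. A Billingsley type theorem for Bowen
entropy. \emph{C. R. Math. Acad. Sci. Paris} 346 (2008), 503--507.

\bibitem{Sib} N.~Sibony. Dynamique des applications rationnelles de $\Pk$. In
\emph{Dynamique et g\'eom\'etrie complexes}, Panor. Synth\`eses 8, Soc. Math.
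France, 1999, 97--185.

\bibitem{Tap} V.~Tapiero. Normal forms, Lyapunov exponents, and pluripotential
theory on $\mathbb{P}^k(\mathbb{C})$. arXiv:2211.17006, version dated March 13,
2026.

\bibitem{Zdu} A.~Zdunik. Parabolic orbifolds and the dimension of the maximal
measure for rational maps. \emph{Invent. Math.} 99 (1990), 627--649.

\end{thebibliography}

\end{document}
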